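\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sX}{\mathsf X}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}

\begin{document}

\title[Peller's problem almost everywhere]{A trace norm version of the Koplienko--Neidhardt trace formulae: Peller's problem almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^2$-function on the unit circle, $U$ a unitary operator and $Z$ a self-adjoint Hilbert--Schmidt operator. The second order Taylor remainder of $f(e^{iZ}U)$ need not be of trace class. We prove that it is of trace class, and that the Koplienko--Neidhardt formula holds, after almost every rotation of $U$. No rotation is needed if the spectral shift function $\eta$ lies in $L\log\log L$, and this Orlicz class is optimal. For $1<p<\infty$, the trace norm of the remainder is at most $C_p\norm{f''}_p\norm{\eta}_{p'}$. We also characterize the functions which map bounded noncommutative martingales to quasimartingales, and we extend the noncommutative It\^o formula to functions with $f''\in L\sqrt{\log L}$, which is again optimal.
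\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S^1$ and $\mathcal S^2$ be the trace class and the Hilbert--Schmidt class on a separable Hilbert space. Given bounded self-adjoint operators $A$ and $B$ with $B\in\mathcal S^2$, and a $C^1$-function $f$, put
$$
R_f(A,B)=f(A+B)-f(A)-\frac{d}{ds}f(A+sB)_{\vert s=0}.
$$
In 1984, L.~S.~Koplienko \cite{Ko} found an integrable function $\eta=\eta_{A,B}\geq 0$ such that
\begin{equation}\label{Kop}
\Tr R_f(A,B)=\int_\R f''(s)\,\eta(s)\,ds
\end{equation}
for regular enough $f$, see also \cite{GPS}. This spectral shift function vanishes outside any interval containing the spectra of $A$ and $A+B$, and its integral is $\frac12\norm{B}_2^2$.

The unitary counterpart is due to H.~Neidhardt \cite{Ne}. We regard functions on the unit circle $\T$ as $2\pi$-periodic functions of the angle $\theta$, and differentiate them with respect to $\theta$. A \emph{unitary pair} $(U,Z)$ consists of a unitary $U$ and a self-adjoint $Z\in\mathcal S^2$, normalized as in \cite{Pe} by $\norm{Z}\leq\pi$. For $f\in C^1(\T)$ put
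$$
R_f(U,Z)=f(e^{iZ}U)-f(U)-\frac{d}{ds}f(e^{isZ}U)_{\vert s=0}.
$$
There is $\eta=\eta_{U,Z}\in L^1(\T)$ such that, for smooth $f$,
\begin{equation}\label{Nei}
\Tr R_f(U,Z)=\int_0^{2\pi}f''(\theta)\,\eta(\theta)\,d\theta .
\end{equation}
We fix the free additive constant in $\eta$ by requiring $\int\eta=\frac12\norm{Z}_2^2$.

V.~V.~Peller \cite{Pe} established both formulae on the Besov class $B^2_{\infty1}$ and asked whether the remainders belong to $\mathcal S^1$ for every $C^2$-function. Coine, Le Merdy, Potapov, Sukochev and Tomskova \cite{CLPST1,CLPST2} showed that they do not. The formulae were later extended to functions whose second divided difference has a bounded Hilbert space factorization \cite{CLSS,CCGP}. By \cite{CLS}, this is exactly the condition under which the corresponding triple operator integrals map $\mathcal S^2\times\mathcal S^2$ into $\mathcal S^1$.

The purpose of this paper is to show that Peller's question nevertheless has a positive answer almost everywhere. For every $f\in C^2(\T)$ and every unitary pair,
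\begin{equation}\label{ae}
R_f(e^{i\alpha}U,Z)\in\mathcal S^1\qquad\text{for almost every }\alpha,
\end{equation}
and the trace formula holds for almost every $\alpha$. Moreover the identity \eqref{Nei} is accompanied by the trace norm estimates
\begin{align}
\norm{R_f(U,Z)}_1&\leq C_p\norm{f''}_{L^p}\norm{\eta}_{L^{p'}},\qquad 1<p<\infty,\label{Lp}\\
\norm{R_f(U,Z)}_1&\leq C\norm{f''}_{L^\infty}\norm{\eta}_{L\log\log L},\label{end1}\\
\norm{R_f(U,Z)}_1&\leq C\norm{f''}_{L\sqrt{\log L}}\,\norm{\eta}_{L^\infty},\label{end2}
\end{align}
see Theorem \ref{main}. The same is true for bounded self-adjoint operators. Neither Orlicz class can be enlarged (Theorem \ref{sharp}). Since $\eta$ is always integrable, \eqref{end1} shows that the counterexamples live within an iterated logarithm.

There is no analogue of \eqref{ae} in the first order theory of M.~G.~Krein. Let $U$ be multiplication by $e^{i\theta}$ on $L^2(\T)$, let $P$ be the Riesz projection and let $V=(2P-1)U(2P-1)$. Then $V-U$ has rank one. By Peller's criterion for Hankel operators \cite[Chapter 6]{PeH}, $f(e^{i\alpha}V)-f(e^{i\alpha}U)$ is of trace class if and only if $f\in B^1_{11}$. This condition does not involve $\alpha$, and it fails for some $C^1$-functions.

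Behind these results is a domination principle. For every $f$ on $[-1,1]$ with $f''\in L\sqrt{\log L}$, there is a \emph{convex} function $g$ such that
\begin{equation}\label{dom}
\norm{R_f(A,B)}_1\leq\Tr R_g(A,B)
\end{equation}
for Hermitian matrices of all sizes with $\norm A,\norm{A+B}\leq1$. In the language of \cite{VZ}, the functional calculus is delta-convex with control function $\Tr g$. Peller's question amounts to asking whether $g$ can be taken quadratic when $f\in C^2$. It cannot, but $g''$ can be taken doubly exponentially integrable.

The right-hand side of \eqref{dom} telescopes along a martingale, and this has consequences in noncommutative probability. Classically, the functions which preserve semimartingales are the differences of convex functions \cite{CJPS}. The noncommutative It\^o formulae of \cite{BiSp,Ni,JKN} are proved for proper subclasses of $C^2$. We show that a domination of the type \eqref{dom} is necessary and sufficient for $f$ to map bounded noncommutative martingales to quasimartingales (Theorem \ref{char}). All $C^2$-functions have this property and It\^o's formula extends to them, whereas the absolute value does not have it.

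Our starting point is the idea, from \cite[Theorem 6]{CLPST1}, of freezing the middle variable of a bilinear Schur multiplier. In \cite{CLPST2} one value of that variable produces an unbounded linear multiplier. Here we factorize all these multipliers with weights, and we show that the weights can be taken to be the averages of a single function. To construct it we use L\'epingle's inequality \cite{Le}, together with the comparison between averages and dyadic martingales that goes back to \cite{JKRW}.

Section 2 contains preliminaries on Schur multipliers with weights. Section 3 reduces the operator estimates to a scalar problem, which is solved in Section 4. The main theorem is proved in Section 5 and its optimality in Section 6. Martingales are treated in Section 7.

We close with some notation. The letters $C,c$ denote positive constants, which may depend on $p$ when an exponent $p$ is present. The mean of $w$ over an interval $I$ is $\av w_I$, and $[t,x]$ is the interval with endpoints $t$ and $x$, in either order. The uncentred Hardy--Littlewood maximal operator is $M$. The Orlicz spaces $L\log\log L$, $L\sqrt{\log L}$ and $\exp\exp L$, on $\T$ or on a bounded interval, correspond to the Young functions $u\log\log(e^e+u)$, $u\sqrt{\log(e+u)}$ and $\exp(e^u)-e$. Throughout, $(\sX,\sW,\sY)$ is one of the triples
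$$
(L^p,L^p,L^{p'}),\qquad (L^\infty,\exp\exp L,L\log\log L),\qquad (L\sqrt{\log L},L^1,L^\infty),
$$
where $1<p<\infty$. In each case $\int|w\eta|\leq C\norm w_{\sW}\norm\eta_{\sY}$. Writing $f''\in\sX$ includes the assumption that $f$ is $C^1$ with $f'$ absolutely continuous.

\section{Schur multipliers with weights}

Let $\Lambda$ be a finite set, $K$ a complex kernel on $\Lambda\times\Lambda$ and $\omega\geq0$ a function on $\Lambda$. We write $K\preceq\omega$ if there are maps $u,v$ from $\Lambda$ into a Hilbert space such that
$$
K(x,y)=\langle u(x),v(y)\rangle,\qquad \tfrac12\bigl(\norm{u(x)}^2+\norm{v(x)}^2\bigr)\leq\omega(x).
$$
Let $\norm K_m$ be the least constant $\omega$ for which this holds. By Grothendieck's theorem \cite[Theorem 5.1]{Pi}, it is the norm of $K$ as a Schur multiplier on $\mathcal S^1$.

The pairs $(K,\omega)$ with $K\preceq\omega$ form a closed convex cone, so these relations can be added and integrated. They are preserved by transposing $K$. Taking tensor products shows that $K\preceq\omega$ implies $SK\preceq\norm S_m\,\omega$, where $SK$ is the entrywise product. If $K(x,y)=\langle u(x),v(y)\rangle$ on a block $\Lambda'\times\Lambda''$ and $K=0$ elsewhere, then
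\begin{equation}\label{block}
K\preceq\lambda\norm u^2\one_{\Lambda'}+\lambda^{-1}\norm v^2\one_{\Lambda''}\qquad\text{for every }\lambda>0.
\end{equation}
Finally, if $K$ is a sum of blocks with disjoint rows and disjoint columns, then $\norm K_m$ is the largest of the norms of the blocks.

The next lemma uses the familiar dyadic splitting of a triangular matrix, as in \cite{KP}.

\begin{lemma}\label{triangle}
Let $j\colon\Lambda\to\mathbb Z$, $b\colon\Lambda\to[0,\beta]$ and $r\geq1$. Let $(s_i)_{i\in\mathbb Z}$ be nonnegative numbers with sum at most $S$, such that
$$
|b(x)-b(y)|^r\leq\sum_{j(x)\leq i\leq j(y)}s_i\qquad\text{whenever } j(x)<j(y).
$$
Then
$$
\bigl\Vert (b(x)-b(y))\one_{j(x)<j(y)}\bigr\Vert_m\leq3\sum_{\ell\geq0}\min\bigl\{\beta,(2^{1-\ell}S)^{1/r}\bigr\}.
$$
\end{lemma}

\begin{proof}
Put $\sigma(x)=\frac12s_{j(x)}+\sum_{i<j(x)}s_i\in[0,S]$. If $j(x)<j(y)$, then $|b(x)-b(y)|^r\leq2(\sigma(y)-\sigma(x))$. Hence the kernel equals $(b(x)-b(y))\one_{\sigma(x)<\sigma(y)}$.

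For each pair with $\sigma(x)<\sigma(y)$, exactly one dyadic subinterval $D$ of $[0,S]$ has $\sigma(x)$ in its left half and $\sigma(y)$ in its right half. This splits the kernel into blocks indexed by $D$. If $|D|=2^{-\ell}S$, the entries of the block are bounded by $\min\{\beta,(2^{1-\ell}S)^{1/r}\}$. Fixing a position $(x_0,y_0)$ in the block and writing
$$
b(x)-b(y)=(b(x)-b(y_0))-(b(x_0)-b(y_0))+(b(x_0)-b(y)),
$$
we see that its norm is at most three times this bound. Blocks with the same $\ell$ have disjoint rows and columns, so it remains to sum over $\ell$.
\end{proof}

\section{From Peller's problem to weighted Schur multipliers}

Let $f^{[1]}$ and $f^{[2]}$ be the divided differences of a $C^1$-function $f$ on $\R$. For $x,y\neq t$, the number $f^{[2]}(x,t,y)$ is the first divided difference of $f^{[1]}(\cdot,t)$ at $(x,y)$. We say that a locally integrable function $w\geq0$ \emph{controls} $f$ on an interval $J$ if
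\begin{equation}\label{control}
2f^{[2]}(\cdot,t,\cdot)\preceq\av w_{[t,\,\cdot\,]}\quad\text{on }\Lambda
\end{equation}
for all $t\in J$ and all finite sets $\Lambda\subset J\setminus\{t\}$.

For functions on $\R$, a subscript $\varepsilon\in(0,1)$ indicates convolution with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. If $w$ controls $f$ on $\R$, then by averaging over translations $w_\varepsilon$ controls $f_\varepsilon$ on $\R$.

With Section 7 in mind, we work in a von Neumann algebra $\mathcal N$ with a normal semifinite faithful trace $\tau$. Let $A,B\in\mathcal N$ be self-adjoint with $B\in L^2(\tau)$. Applying $f^{[1]}$ to the commuting operators of left and right multiplication by $A$ gives an operator $Df(A)$ on $L^2(\tau)$. This is the usual double operator integral, and we set
$$
R_f(A,B)=f(A+B)-f(A)-Df(A)B,
$$
in agreement with the introduction. Recall that $\norm{R_f(A,B)}_2\leq2\norm{f'}_\infty\norm B_2$, and likewise $\norm{R_f(U,Z)}_2\leq\pi\norm{f'}_\infty\norm Z_2$. Recall also that $\norm\cdot_1$ is lower semicontinuous on $L^2(\tau)$.

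For smooth $f$, let $D^2f(A)(B,B)$ be the second derivative of $f(A+sB)$ at $s=0$. We may assume that $f(x)=\int\hat f(\xi)e^{i\xi x}d\xi$ with $\hat f$ in the Schwartz class. By Duhamel's formula, $D^2f(A)(B,B)$ is then the integral of the products $e^{i\xi_0A}Be^{i\xi_1A}Be^{i\xi_2A}$ against a finite measure. So it belongs to $L^1(\tau)$, and it depends continuously on $A$ for the operator norm.

\begin{proposition}\label{operator}
Let $f,g$ be smooth and suppose that $g''$ controls $f$ on a compact interval $J$. If $\sigma(A)\subset J$, then
\begin{equation}\label{inf}
\norm{D^2f(A)(B,B)}_1\leq\tau\bigl(D^2g(A)(B,B)\bigr).
\end{equation}
If also $\sigma(A+B)\subset J$, then $\norm{R_f(A,B)}_1\leq\tau(R_g(A,B))$.
\end{proposition}

\begin{proof}
By continuity we may assume that $A=\sum_xxP_x$ has finite spectrum. Put $B_{xt}=P_xBP_t$. Then
$$
D^2f(A)(B,B)=\sum_t\sum_{x,y}2f^{[2]}(x,t,y)B_{xt}B_{yt}^*.
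$$
Fix $t$. Since $f$ and $g$ are smooth, \eqref{control} extends by continuity to sets containing $t$, with $\av{g''}_{[t,t]}=g''(t)$. Take a corresponding factorization on $\sigma(A)$, with coordinates $u_i,v_i$. The inner sum equals
$$
\sum_i\Bigl(\sum_xu_i(x)B_{xt}\Bigr)\Bigl(\sum_yv_i(y)B_{yt}\Bigr)^*.
$$
The $B_{xt}$ are orthogonal in $L^2(\tau)$, so the $L^1$-norm of this operator is at most
$$
\frac12\sum_x\bigl(\norm{u(x)}^2+\norm{v(x)}^2\bigr)\norm{B_{xt}}_2^2\leq\sum_x\av{g''}_{[t,x]}\norm{B_{xt}}_2^2.
$$
On the other hand, $\norm{B_{xt}}_2=\norm{B_{tx}}_2$ and $g^{[2]}(x,t,x)+g^{[2]}(t,x,t)=\av{g''}_{[t,x]}$. Hence
\begin{equation}\label{hessian}
\tau\bigl(D^2g(A)(B,B)\bigr)=\sum_{x,t}\av{g''}_{[t,x]}\norm{B_{xt}}_2^2.
\end{equation}
This proves \eqref{inf}. The last assertion follows from Taylor's formula
$R_f(A,B)=\int_0^1(1-s)D^2f(A+sB)(B,B)\,ds$.
\end{proof}

\begin{lemma}\label{first}
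Suppose that $w$ controls $f$ on $\R$ and that $\norm A\leq1$. Then for $B\in L^1(\tau)\cap L^2(\tau)$,
$$
\norm{Df(A)B}_1\leq\Bigl(\sup_{[-1,2]}|f'|+2\int_{-1}^2w\Bigr)\norm B_1.
$$
\end{lemma}

\begin{proof}
For $x,y\in[-1,1]$ we have $f^{[1]}(x,y)=f^{[1]}(2,y)+(x-2)f^{[2]}(x,2,y)$ and $\av w_{[x,2]}\leq\int_{-1}^2w$. So the stated constant bounds $\norm{f^{[1]}}_m$ on every finite subset of $[-1,1]$. If $A$ has finite spectrum, a factorization gives $Df(A)B=\sum_iu_i(A)Bv_i(A)^*$, and the Cauchy--Schwarz inequality yields the estimate. In general, approximate $A$ uniformly by step functions $A_n$ of $A$. Then $Df(A_n)B\to Df(A)B$ in $L^2(\tau)$, and we conclude by lower semicontinuity.
\end{proof}

\section{Construction of the weights}

Let $\varphi\in L^1(\R)$. For $x\neq t$ put
$$
a_t(x)=\frac1{(x-t)^2}\int_t^x(x-s)\varphi(s)\,ds.
$$
Thus $2a_t(x)$ is a weighted mean of $\varphi$ over $[t,x]$, and $a_t(x)=f^{[2]}(t,t,x)$ if $f''=\varphi$. For a dyadic interval $I$ put
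$$
m_I=\av\varphi_I,\qquad\delta_I=\sup\bigl\{|2a_t(x)-m_I|:\ t\in I,\ |I|/2<|x-t|\leq|I|\bigr\}.
$$
Let $V_I$ be the supremum of $(\sum_i|m_{I_i}-m_{I_{i+1}}|^3)^{1/3}$ over all finite dyadic chains $I\subset I_0\subset I_1\subset\cdots$. Define
$$
\Omega_I=\Bigl(V_I^3+\sum_{I'\supset I}\delta_{I'}^3\Bigr)^{1/3},\qquad
\mathcal M\varphi(s)=M\varphi(s)+\sup_{I:\,s\in3I}\Omega_I .
$$
Here inclusions need not be strict, and $3I$ is the union of $I$ and its two neighbours.

\begin{lemma}\label{maximal}
The operator $\mathcal M$ is of weak type $(1,1)$ and is bounded on $L^p(\R)$ for $1<p<\infty$. If $|\varphi|\leq\one_{[-1,1]}$, then $|\{\mathcal M\varphi>\lambda\}|\leq Ce^{-c\lambda}$ for $\lambda\geq2$.
\end{lemma}

\begin{proof}
Consider the sublinear operator $\Omega\varphi(s)=\sup_{I\ni s}\Omega_I$. As $\Omega_I\leq C\norm\varphi_1/|I|$, the set $\{\Omega\varphi>\lambda\}$ is the disjoint union of the maximal $I$ with $\Omega_I>\lambda$. Their triples cover the set where $\sup_{3I\ni s}\Omega_I>\lambda$. So it suffices to prove the estimates for $\Omega$, the last one for $\lambda\geq1$. We have $\Omega\varphi\leq V\varphi+S\varphi$, where
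$$
V\varphi(s)=\sup_{I\ni s}V_I,\qquad S\varphi(s)=\Bigl(\sum_{I\ni s}\delta_I^2\Bigr)^{1/2}.
$$

\emph{Step 1: the $L^2$-estimate.} L\'epingle's inequality \cite{Le} bounds the $L^2$-norm of the $3$-variation of a martingale by a constant times the $L^2$-norm of the martingale. Thus $V$ is bounded on $L^2$.

Each difference in the definition of $\delta_I$ has the form $\int k\varphi$, where $k$ is supported in $3I$, has mean zero, and has total variation at most $10/|I|$. Hence, for functions $b_Q$ of mean zero supported in disjoint intervals $Q$,
\begin{equation}\label{atoms}
\delta_I\Bigl(\sum_Qb_Q\Bigr)\leq\frac{10}{|I|}\sup\{\norm{b_Q}_1:Q\cap3I\neq\emptyset\}.
\end{equation}
Expand $\varphi=\sum c_Qh_Q$ in the orthonormal Haar basis. For $n\in\mathbb Z$, let $\mathcal Q_n(I)$ be the set of $Q$ with $|Q|=2^n|I|$ such that $h_Q$ is not constant on $3I$. Using \eqref{atoms} for $n\leq0$, and $\norm k_1\leq2$ and $\#\mathcal Q_n(I)\leq2$ for $n>0$, we get
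$$
|I|^{1/2}\delta_I\leq C\sum_{n\in\mathbb Z}2^{-|n|/2}\Bigl(\sum_{Q\in\mathcal Q_n(I)}|c_Q|^2\Bigr)^{1/2}.
$$
For fixed $n$, each $Q$ lies in at most six of the sets $\mathcal Q_n(I)$. So $\norm{S\varphi}_2\leq C\norm\varphi_2$.

\emph{Step 2: the weak type.} Let $\varphi=\varphi_0+b$, $b=\sum b_Q$, be the dyadic Calder\'on--Zygmund decomposition at height $\lambda$. Step 1 takes care of $\varphi_0$. Outside $O=\bigcup3Q$ we have $Vb=0$. If $I\not\subset O$ and $Q$ meets $3I$, then $|Q|<|I|$ and $Q\subset3I$. So \eqref{atoms} gives
$$
\int_{\R\setminus O}(Sb)^2\leq C\sum_Q\ \sum_{I:\,Q\subset3I,\ |I|>|Q|}\frac{\lambda^2|Q|^2}{|I|}\leq C\lambda^2\sum_Q|Q|\leq C\lambda\norm\varphi_1.
$$
Since $|O|\leq3\norm\varphi_1/\lambda$, the operator $\Omega$ is of weak type $(1,1)$.

\emph{Step 3: a good-$\lambda$ inequality.} Let $I$ be maximal with $\Omega_I>\lambda$, and let $\hat I$ be its parent. For $s\in I$, splitting the intervals containing $s$ into those containing $\hat I$ and those contained in $I$ gives
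$$
\Omega\varphi(s)\leq\lambda+|m_I-m_{\hat I}|+\Omega(\varphi\one_{3I})(s).
$$
If $M\varphi\leq\epsilon\gamma$ somewhere on $I$, then $|m_I-m_{\hat I}|\leq2\epsilon\gamma$ and $\norm{\varphi\one_{3I}}_1\leq3\epsilon\gamma|I|$. By Step 2, for $\gamma>0$ and $\epsilon\leq1/4$,
$$
|\{\Omega\varphi>\lambda+\gamma,\ M\varphi\leq\epsilon\gamma\}|\leq C\epsilon\,|\{\Omega\varphi>\lambda\}|.
$$
Take $\gamma=\lambda$ and $\epsilon$ small, and integrate against $\lambda^{p-1}d\lambda$ over bounded intervals. These integrals are finite by Step 2, and we obtain $\norm{\Omega\varphi}_p\leq C\norm{M\varphi}_p$. If $|\varphi|\leq\one_{[-1,1]}$, take $\gamma=1/\epsilon$ and iterate from $\lambda=1$.
\end{proof}

The following factorization is the heart of the paper.

\begin{proposition}\label{key}
Let $\varphi\geq0$ be supported in $[-1,1]$ and belong to $L^p$ for some $p>1$. Let $f''=\varphi$. There is an absolute constant $C$ with the following properties.
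\begin{itemize}
\item[(a)] For every $\kappa\geq1$, the function $C(\kappa\varphi+\kappa^{-1}\mathcal M\varphi)$ controls $f$ on $\R$.
\item[(b)] If $\varphi\leq1$, the function $C\log(e+\mathcal M\varphi)$ controls $f$ on $\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that $\varphi\neq0$. Fix $t$ and a finite set $\Lambda\subset\R\setminus\{t\}$. Write $a=a_t$ and $K(x,y)=f^{[2]}(x,t,y)$. Let $\Lambda_j$ be the set of $x\in\Lambda$ with $2^{-j-1}<|x-t|\leq2^{-j}$, and put $j(x)=j$ on $\Lambda_j$. We compare $K$ with the kernel
$$
L(x,y)=a(x)\one_{j(x)<j(y)}+a(y)\one_{j(y)<j(x)}.
$$
Let $I_j$ be the dyadic interval of length $2^{-j}$ containing $t$. The numbers $\Omega_j=\Omega_{I_j}$ are positive and nondecreasing in $j$. Put $\omega(x)=\Omega_{j(x)}$. Since $m_I\leq V_I$ and $[t,x]\subset3I_{j(x)}$, we have
$$
0\leq a(x)\leq\av\varphi_{[t,x]},\qquad a(x)\leq\omega(x)\leq\inf_{[t,x]}\mathcal M\varphi .
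$$
It is therefore enough to prove the three relations
\begin{align}
L&\preceq C(\kappa a+\kappa^{-1}\omega),\label{La}\\
L&\preceq C\log(e+\omega)\qquad\text{if }\varphi\leq1,\label{Lb}\\
K-L&\preceq C\bigl(\kappa\av\varphi_{[t,\,\cdot\,]}+\kappa^{-1}\av{M\varphi}_{[t,\,\cdot\,]}\bigr).\label{error}
\end{align}
For (b), the last one is used with $\kappa=1$.

\emph{Step 1: proof of \eqref{La}.} Put $s_i=2(\Omega_i^3-\Omega_{i-1}^3)$. For $j<k$ we have $|m_{I_j}-m_{I_k}|^3\leq V_{I_k}^3-V_{I_j}^3$. So for $x\in\Lambda_j$ and $y\in\Lambda_k$,
\begin{equation}\label{holder}
|a(x)-a(y)|^3\leq\tfrac98\bigl(\delta_{I_j}^3+|m_{I_j}-m_{I_k}|^3+\delta_{I_k}^3\bigr)\leq s_j+\dots+s_k.
\end{equation}
Partition $\Lambda$ into the sets $\Lambda^n=\{2^{n-1}<\omega\leq2^n\}$, $n\in\mathbb Z$, and let $\Lambda^{>n}$ be the union of the later ones. Write
\begin{equation}\label{split}
L(x,y)=a(y)\one_{j(x)\neq j(y)}+(a(x)-a(y))\one_{j(x)<j(y)}.
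\end{equation}

Consider first the block $\Lambda^n\times\Lambda^n$. We have $\norm{\one_{j(x)\neq j(y)}}_m\leq2$ and $a\leq2^n$. By \eqref{block}, the first term of \eqref{split} is
$$
\preceq2(\kappa2^{-n}a^2+\kappa^{-1}2^n)\leq2(\kappa a+\kappa^{-1}2^n).
$$
The second term is the product of the kernels
$$
\sqrt{a(x)}+\sqrt{a(y)}\qquad\text{and}\qquad\bigl(\sqrt{a(x)}-\sqrt{a(y)}\bigr)\one_{j(x)<j(y)}.
$$
The former is $\preceq2(\kappa2^{-n/2}a+\kappa^{-1}2^{n/2})$. The latter has norm at most $C2^{n/2}$. Indeed $|\sqrt{a(x)}-\sqrt{a(y)}|^6\leq|a(x)-a(y)|^3$, so by \eqref{holder} Lemma \ref{triangle} applies with $r=6$ and $S=2\cdot8^n$. Hence the sum of the diagonal blocks satisfies \eqref{La}.

On $\Lambda^n\times\Lambda^{>n}$ we have $L(x,y)=a(x)$. By \eqref{block}, this block is
$$
\preceq\kappa a\one_{\Lambda^n}+\kappa^{-1}2^n\one_{\Lambda^{>n}}.
$$
The sum of these weights over $n$ is at most $\kappa a+2\kappa^{-1}\omega$. The remaining blocks are the transposes of these, and \eqref{La} follows.

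\emph{Step 2: proof of \eqref{Lb}.} This time use the sets $\Lambda^n=\{2^n\leq\log(e+\omega)<2^{n+1}\}$, $n\geq0$. On $\Lambda^n$, apply Lemma \ref{triangle} with $b=a$, $\beta=1$, $r=3$ and $S=2\exp(3\cdot2^{n+1})$. Together with \eqref{split}, it shows that the diagonal block has norm at most $C2^n$. The block $\Lambda^n\times\Lambda^{>n}$ is $\preceq\one_{\Lambda^n}+\one_{\Lambda^{>n}}$, and the sum of these weights equals $n+1\leq2^n$ on $\Lambda^n$. This proves \eqref{Lb}.

\emph{Step 3: proof of \eqref{error}.} The dyadic grid plays no role here, so we may take $t=0$. By Taylor's formula, $K=\int K_s\varphi(s)\,ds$ and $L=\int L_s\varphi(s)\,ds$, where $K_s$ and $L_s$ are the kernels associated with $(x-s)_+$ if $s>0$, and with $(s-x)_+$ if $s<0$. By symmetry it suffices to treat the integral over $s>0$. Fix such an $s\notin\Lambda$, and put $P=\{x\in\Lambda:x>s\}$ and $N=\Lambda\setminus P$. Both kernels vanish on $N\times N$.

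On $P\times P$ we have $K_s(x,y)=s/(xy)\preceq1/x$. For $j<k$, the restriction of $L_s$ to $(P\cap\Lambda_j)\times(P\cap\Lambda_k)$ is a function of $x$ bounded by $2^{j+1}$. It is therefore
$$
\preceq C2^{-(k-j)/2}\bigl(2^j\one_{P\cap\Lambda_j}+2^k\one_{P\cap\Lambda_k}\bigr).
$$
Summing, we find that $K_s-L_s\preceq Cx^{-1}\one_{x>s}$ on $P\times P$. After integration against $\varphi(s)ds$, this weight is at most $C\av\varphi_{[0,x]}$.

It remains to treat $P\times N$, since $N\times P$ follows by transposition. Let $E_{jk}$ be the restriction of $K_s-L_s$ to $(P\cap\Lambda_j)\times(N\cap\Lambda_k)$. This block is empty unless $s<2^{-j}$. A direct computation gives
$$
E_{jk}(x,y)=\frac y{x^2}\,\frac{x-s}{x-y}\quad(k>j),\qquad
E_{jk}(x,y)=\frac1x\,\frac{x-s}{x-y}\quad(k\leq j).
$$
If $k\geq j+2$, expanding $1/(x-y)$ in powers of $y/x$ gives $\norm{E_{jk}}_m\leq C2^{2j-k}$. If $k\leq j-2$, expanding in powers of $x/y$ gives $\norm{E_{jk}}_m\leq C2^k$.

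Suppose now that $|j-k|\leq1$. Put $\xi=x-s\in(0,2^{-j}]$ and $\zeta=s-y>0$. With $\chi(\lambda)=\min\{1,2^{-j}\lambda\}^{1/2}$, we have
$$
\frac{x-s}{x-y}=\frac\xi{\xi+\zeta}=\int_0^\infty\frac{\lambda\xi e^{-\lambda\xi}}{\chi(\lambda)}\cdot\chi(\lambda)e^{-\lambda\zeta}\,\frac{d\lambda}\lambda .
$$
Since $\chi(\lambda)^{-2}\leq1+(\lambda\xi)^{-1}$, the first factor has norm at most $1$ in $L^2(d\lambda/\lambda)$. The squared norm of the second is at most $C\log(e+2^{-j}/\zeta)$. Here $2^{-j}<4|y|$ and $\zeta\leq5|y|$, so this is at most $C\ell_s(y)$, where
$$
\ell_s(y)=\log^+\frac{10|y|}{|s-y|}.
$$
The remaining factor, $y/x^2$ or $1/x$, has norm at most $2^{j+1}$.

Put $i=\min\{j,k\}$. In all three cases, \eqref{block} now yields
$$
E_{jk}\preceq C2^{-|j-k|/2}\Bigl(\kappa\,2^j\one_{P\cap\Lambda_j}+\kappa^{-1}\bigl(2^i\one_{s<2^{-i}}+2^k\ell_s\bigr)\one_{\Lambda_k}\Bigr).
$$
We integrate the three terms against $\varphi(s)ds$ over $s>0$. For positive $x\in\Lambda_j$ we have $2^j\int_0^x\varphi\leq\av\varphi_{[0,x]}$. For $y\in\Lambda_k$ we have $|y|\leq2^{-i}$, so that
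$$
2^i\int_0^{2^{-i}}\varphi\leq2\inf_{[0,y]}M\varphi.
$$
Finally, for $y\in\Lambda_k$,
$$
2^k\int\ell_s(y)\varphi(s)\,ds\leq\frac1{|y|}\int_0^{|y|}\frac1\rho\int_{y-10\rho}^{y+10\rho}\varphi(s)\,ds\,d\rho\leq20\av{M\varphi}_{[0,y]}.
$$
In the last inequality we evaluated $M\varphi$ at the point of $[0,y]$ lying at distance $\rho$ from $y$. Summing over $j$ and $k$ proves \eqref{error}.
\end{proof}

\begin{theorem}\label{weight}
Let $f$ be a function on $[-1,1]$ with $f''\in\sX$. Extend it to a $C^1$-function which is affine on each side of $[-1,1]$. Then some $w$ controls $f$ on $\R$ and satisfies
$$
\norm w_{\sW[-3,3]}\leq C\norm{f''}_{\sX}.
$$
\end{theorem}

\begin{proof}
By linearity we may assume that $\varphi=f''\geq0$. If $\sX=L^p$, use Proposition \ref{key}(a) with $\kappa=1$ and Lemma \ref{maximal}. If $\sX=L^\infty$ and $\varphi\leq1$, use Proposition \ref{key}(b). It suffices to note that $\int_{-3}^3\exp\sqrt{e+\mathcal M\varphi}\leq C$ by Lemma \ref{maximal}.

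Let $\sX=L\sqrt{\log L}$ and let $\varphi^*$ be the decreasing rearrangement of $\varphi$. We can write $\varphi=\sum_{n\geq0}\varphi^*(2^{-n})\varphi_n$, where $0\leq\varphi_n\leq1$ and $\varphi_n$ vanishes outside a subset of $[-1,1]$ of measure $2^{-n}$. The weak type and $L^2$ estimates of Lemma \ref{maximal} give, for any $R>0$,
$$
\int_{-R}^R\mathcal M\varphi_n\leq\int_0^\infty\min\Bigl\{2R,\frac{C2^{-n}}\lambda,\frac{C2^{-n}}{\lambda^2}\Bigr\}d\lambda\leq C_R(n+1)2^{-n}.
$$
Proposition \ref{key}(a) with $\kappa=\sqrt{n+1}$ therefore provides a weight $w_n$ for $\varphi_n$ with $\int_{-R}^Rw_n\leq C_R2^{-n}\sqrt{n+1}$. By the rearrangement description of the Zygmund classes \cite[Section IV.6]{BS},
$$
\sum_n\varphi^*(2^{-n})2^{-n}\sqrt{n+1}\leq C\int_0^2\varphi^*(u)\sqrt{\log(e+1/u)}\,du\leq C\norm\varphi_{\sX}.
$$
So $w=\sum_n\varphi^*(2^{-n})w_n$ has the required properties.
\end{proof}

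Let $g''=w$. Applying Proposition \ref{operator} to $f_\varepsilon$ and $g_\varepsilon$, and letting $\varepsilon\to0$, we obtain \eqref{dom}, and more generally
\begin{equation}\label{domfinite}
\norm{R_f(A,B)}_1\leq\tau(R_g(A,B))\qquad\text{if }\tau(1)<\infty\text{ and }\norm A,\norm{A+B}\leq1.
\end{equation}

\section{A positive answer to Peller's problem almost everywhere}

We first record that every unitary pair satisfies
\begin{equation}\label{etaL1}
\norm{\eta_{U,Z}}_{L^1}\leq C\norm Z_2^2.
\end{equation}
Indeed, put $U_s=e^{isZ}U$. For a trigonometric polynomial $f$, cyclicity of the trace gives $\Tr R_f(U,Z)=\int_0^1\Tr\bigl(Z(f'(U_s)-f'(U))\bigr)ds$. The modulus of this is at most $\norm{f''}_\infty\norm Z_2^2$, and \eqref{etaL1} follows from our normalization of $\eta$. Note also that $\eta_{e^{i\alpha}U,Z}=\eta_{U,Z}(\cdot-\alpha)$.

\begin{lemma}\label{unitary}
Let $f$ be a function on $\T$ with $f''\in\sX$. There are smooth functions $f^\varepsilon$ converging to $f$ in $C^1(\T)$ as $\varepsilon\to0$, and continuous functions $v^\varepsilon\geq0$ with $\norm{v^\varepsilon}_{\sW}\leq C\norm{f''}_{\sX}$, such that for every unitary pair
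$$
\norm{R_{f^\varepsilon}(U,Z)}_1\leq\int_0^{2\pi}v^\varepsilon\,|\eta_{U,Z}|.
$$
\end{lemma}

\begin{proof}
After subtracting a constant, using a partition of unity, rotating and rescaling, we may assume that $f$ is supported in $|\theta|\leq\pi/4$ and that $\norm{f''}_{\sX}=1$. Define $F$ by $F(\sin\theta)=f(\theta)$ for $|\theta|\leq\pi/2$, and by $F=0$ outside $[-1,1]$. Then $\norm F_{C^1}+\norm{F''}_{\sX}\leq C$. Let $w$ be the weight given by Theorem \ref{weight} for $F$.

Choose a smooth $\chi\colon\T\to[0,1]$ which equals $1$ for $|\theta|\leq\pi/4$ and is supported in $|\theta|\leq\pi/2$. Then
$$
f^\varepsilon(\theta)=\chi(\theta)F_\varepsilon(\sin\theta)
$$
converges to $f$ in $C^1(\T)$. Fix $\varepsilon$, and let $G''=w_\varepsilon$ with $G'(0)=0$. Then $|G'|\leq C$ on $[-1,1]$.

Put $A_s=(U_s-U_s^*)/2i$, so that $f^\varepsilon(U_s)=\chi(U_s)F_\varepsilon(A_s)$. The first derivatives in $s$ of $A_s$, $\chi(U_s)$ and $F_\varepsilon(A_s)$ have $\mathcal S^2$-norm at most $C\norm Z_2$. The second derivatives of $A_s$ and $\chi(U_s)$ have $\mathcal S^1$-norm at most $C\norm Z_2^2$. For $\chi$, both facts follow from its Fourier series. For any smooth $H$,
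$$
\partial_s^2H(A_s)=D^2H(A_s)(\partial_sA_s,\partial_sA_s)+DH(A_s)\partial_s^2A_s.
$$
When $H=F_\varepsilon$, the last term has trace norm at most $C\norm Z_2^2$ by Lemma \ref{first}. When $H=G$, its trace is $\Tr(G'(A_s)\partial_s^2A_s)$, which is at most $C\norm Z_2^2$ in modulus. Leibniz's rule and \eqref{inf} now give
$$
\norm{\partial_s^2f^\varepsilon(U_s)}_1\leq\Tr\partial_s^2G(A_s)+C\norm Z_2^2.
$$
Integrating against $(1-s)ds$ and applying \eqref{Nei} to $G\circ\sin$, we obtain
$$
\norm{R_{f^\varepsilon}(U,Z)}_1\leq\int_0^{2\pi}\bigl(w_\varepsilon(\sin\theta)\cos^2\theta-G'(\sin\theta)\sin\theta\bigr)\eta(\theta)\,d\theta+C\norm Z_2^2.
$$
As $\norm Z_2^2=2\int\eta$, we can take $v^\varepsilon(\theta)=w_\varepsilon(\sin\theta)\cos^2\theta+C$. To estimate its norm, note that $\Psi(u\cos^2\theta)\leq\Psi(u)|\cos\theta|$ for every Young function $\Psi$. The substitution $x=\sin\theta$ then gives $\norm{v^\varepsilon}_{\sW}\leq C\norm{w_\varepsilon}_{\sW[-1,1]}+C\leq C$.
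\end{proof}

\begin{theorem}\label{main}
Let $(U,Z)$ be a unitary pair with spectral shift function $\eta$, and let $f$ be a function on $\T$ with $f''\in\sX$.
\begin{itemize}
\item[(a)] The function $\alpha\mapsto\norm{R_f(e^{i\alpha}U,Z)}_1$ belongs to $\sW$, with norm at most $C\norm{f''}_{\sX}\norm Z_2^2$. For almost every $\alpha$, the remainder is of trace class and
$$
\Tr R_f(e^{i\alpha}U,Z)=\int_0^{2\pi}f''(\theta)\eta(\theta-\alpha)\,d\theta.
$$
\item[(b)] If $\eta\in\sY$, then $R_f(U,Z)\in\mathcal S^1$ and
$$
\norm{R_f(U,Z)}_1\leq C\norm{f''}_{\sX}\norm\eta_{\sY}.
$$
Moreover \eqref{Nei} holds, provided that $f\in C^2$ in the case $\sX=L^\infty$.
\end{itemize}
The same assertions hold for self-adjoint $A$ and $B\in\mathcal S^2$ with $\norm A,\norm{A+B}\leq\frac12$, and functions on $[-1,1]$. In that case the rotations are replaced by the translations $A+\alpha$, $|\alpha|\leq\frac12$.
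\end{theorem}

\begin{proof}
We have $R_{f^\varepsilon}(U,Z)\to R_f(U,Z)$ in $\mathcal S^2$. So the estimate in (b) follows from Lemma \ref{unitary}, H\"older's inequality and lower semicontinuity. If $\sX\neq L^\infty$ or $f\in C^2$, there are smooth $f_n$ with $\norm{f''-f_n''}_{\sX}\to0$. Applying the estimate to $f-f_n$, we can pass to the limit in \eqref{Nei}.

The map $\alpha\mapsto R_f(e^{i\alpha}U,Z)=R_{f(\cdot+\alpha)}(U,Z)$ is continuous into $\mathcal S^2$, so its trace norm is measurable. By Lemma \ref{unitary},
$$
\norm{R_f(e^{i\alpha}U,Z)}_1\leq\liminf_{n\to\infty}\int_0^{2\pi}v^{1/n}(\theta+\alpha)|\eta(\theta)|\,d\theta.
$$
Minkowski's inequality, Fatou's lemma and \eqref{etaL1} give the estimate in (a). For the trace formula, note that $\sX\subset L\sqrt{\log L}$, and choose smooth $f_n$ with $f_n''\to f''$ in the latter space. By the estimate just proved, the left-hand sides of the formulae for $f_n$ converge in $L^1(d\alpha)$ to the left-hand side for $f$. The right-hand sides converge as well, by Young's inequality.

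In the self-adjoint case, take $w$ from Theorem \ref{weight}. Proposition \ref{operator} and \eqref{Kop} give $\norm{R_{f_\varepsilon}(A+\alpha,B)}_1\leq\int w_\varepsilon(s+\alpha)\eta_{A,B}(s)\,ds$. This replaces Lemma \ref{unitary} in the argument above.
\end{proof}

By scaling, the theorem covers all bounded self-adjoint $A$. The hypothesis on $\eta$ can be replaced by one which involves only the unperturbed spectral measure $E_A$.

\begin{corollary}\label{density}
Let $A$ be bounded and self-adjoint, and let $B=B^*\in\mathcal S^2$. Suppose that the measure $\Tr(BE_A(\cdot)B)$ has a density $\rho\in L\log\log L$. Then $R_f(A,B)\in\mathcal S^1$ and \eqref{Kop} holds for every $f\in C^2(\R)$.
\end{corollary}

\begin{proof}
Assume that $\norm A,\norm{A+B}\leq1$. Let $g$ be smooth and convex, and put $w=g''\one_{[-1,1]}$. Let $\nu_s$ be the measure on $\R^2$ given by $\nu_s(I\times J)=\norm{E_{A+sB}(I)BE_A(J)}_2^2$. Its second marginal has density $\rho$. Hence
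\begin{align*}
\Tr R_g(A,B)&=\int_0^1\Tr\bigl(B(g'(A+sB)-g'(A))\bigr)ds\\
&=\int_0^1s\iint\av w_{[x,y]}\,d\nu_s(x,y)\,ds\leq\frac12\int\rho\,Mw.
\end{align*}
The operator $M$ is bounded on $\exp\exp L[-1,1]$. This follows from Jensen's inequality for $\exp(e^u/2)$ and the $L^2$ maximal inequality. Using Proposition \ref{operator} with the mollified weights of Theorem \ref{weight}, we get $\norm{R_f(A,B)}_1\leq C\norm{f''}_\infty\norm\rho_{L\log\log L}$. The trace formula follows by approximation in $C^2$.
\end{proof}

For example, Peller's question has a positive answer when $A$ is the discrete Laplacian on $\mathbb Z^d$ and $B$ is any real potential in $\ell^2(\mathbb Z^d)$. In this case $\rho$ is a multiple of a convolution of arcsine densities, so it belongs to $L^q$ for $q<2$.

\section{Finite-dimensional constructions and optimality}

For Hermitian matrices, the spectral shift function is given by
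\begin{equation}\label{etamatrix}
\eta_{A,B}(s)=\Tr(A+B-s)_+-\Tr(A-s)_+-\Tr\bigl(\one_{(s,\infty)}(A)B\bigr).
\end{equation}
We write $\Delta_B^2f(A)=f(A+B)+f(A-B)-2f(A)$.

\begin{lemma}\label{examples}
For all large $N$ there are smooth functions $f_N,h_N$ supported in $(-2,2)$, with
$$
\norm{f_N''}_\infty\leq C,\qquad\norm{h_N''}_1\leq C,\qquad\norm{h_N''}_\infty\leq Ce^N,
$$
such that the following holds for every $0<r\leq1$.
\begin{itemize}
\item[(a)] There are Hermitian matrices with $\norm{A\pm B}\leq1$ and
$$
\norm{\eta_{A,B}}_1\leq Cr,\qquad\norm{\eta_{A,B}}_\infty\leq Cre^{2\pi N},\qquad\norm{R_{f_N}(A,B)}_1\geq cr\log N.
$$
\item[(b)] There are Hermitian matrices with $\norm{A\pm B}\leq1$ and
$$
\norm{\eta_{A,\pm B}}_\infty\leq Cr,\qquad\norm{R_{h_N}(A,B)}_1\geq cr\sqrt N,\qquad\norm{\Delta^2_Bh_N(A)}_1\geq cr\sqrt N.
$$
Moreover $h_N(x)=|x|$ on the spectra of $A$ and $A\pm B$.
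\item[(c)] The estimates for $\eta_{A,B}$ and for the remainder in {\rm(a)} and {\rm(b)} are also satisfied by suitable finite-dimensional unitary pairs $(U,Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $x_j=e^{-\pi j}$ for $1\leq j\leq2N$. Let $f_N(x)=\psi(x)x^2\cos(\log x)$. Here $\psi$ is smooth, is supported in $[x_{2N}/4,3/2]$, equals $1$ on $[x_{2N}/2,1]$, and satisfies $|\psi^{(k)}(x)|\leq Cx^{-k}$ for $k\leq2$. Consider
$$
A=\operatorname{diag}(0,x_1,\dots,x_{2N}),\qquad B=\frac\delta{\sqrt N}\sum_{j=1}^{2N}(e_{0j}+e_{j0}).
$$
Then $\norm\eta_1=2\delta^2$. The last term of \eqref{etamatrix} vanishes, so $\norm\eta_\infty$ is at most the total displacement of the eigenvalues. By second order perturbation theory, this is at most $C\delta^2e^{2\pi N}$ for small $\delta$.

As $\delta\to0$, the $(j,k)$ entry of $N\delta^{-2}R_{f_N}(A,B)$, for $j,k\geq1$, tends to $f_N^{[2]}(x_j,0,x_k)$. For $j$ even and $k$ odd, this limit is
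$$
\frac{x_j+x_k}{x_j-x_k}=\operatorname{sgn}(k-j)+O(e^{-\pi|k-j|}).
$$
Up to an error of trace norm $O(N)$, this $N\times N$ block is $-2$ times the triangular matrix of ones, whose trace norm is at least $cN\log N$. Thus $\norm{R_{f_N}(A,B)}_1\geq c\delta^2\log N$ for large $N$ and small $\delta$. Now take the direct sum of $\lfloor r/\delta^2\rfloor$ copies.

(b) Choose $h_N$ with the stated bounds and equal to $|x|$ for $e^{-N}/2\leq|x|\leq1$. Let $\delta\leq re^{-N}/4$ and $b=\delta/\sqrt N$. For $t\in\delta\mathbb Z\cap[e^{-N},\frac12]$ put
$$
A_t=\begin{pmatrix}t&0\\0&-t\end{pmatrix},\qquad B_t=\begin{pmatrix}\delta&b\\b&0\end{pmatrix},\qquad\rho_\pm=\sqrt{(t\pm\delta/2)^2+b^2}.
$$
The eigenvalues of $A_t\pm B_t$ are $\pm\delta/2+\rho_\pm$ and $\pm\delta/2-\rho_\pm$. They lie within $b^2/t$ of $t\pm\delta$ and $-t$ respectively. So \eqref{etamatrix} gives
$$
\eta_{A_t,\pm B_t}(s)\leq\delta\one_{|s-t|\leq\delta}+2b^2/t.
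$$
For both signs, the off-diagonal entry of $R_{h_N}(A_t,\pm B_t)$ is $\delta b/(2\rho_\pm)\geq c\delta b/t$. The sum of $1/t$ over our range is comparable to $N/\delta$. For the direct sum over $t$, the spectral shift functions are therefore at most $C\delta$, and both trace norms are at least $c\delta\sqrt N$. Now take $\lfloor r/\delta\rfloor$ copies.

(c) In both cases $\norm B_2^2=2\norm\eta_1\leq Cr$. Let $U=e^{iA}$, and define $Z$ by $e^{iZ}U=e^{i(A+B)}$, using the principal logarithm. Then $\norm Z_2\leq\frac\pi2\norm B_2$. The matrix
$$
Y=\frac d{ds}e^{i(A+sB)}{}_{\vert s=0}-iZU=(e^{iZ}-1-iZ)U-R_{\exp(i\cdot)}(A,B)
$$
satisfies $\norm Y_1\leq Cr$. For smooth periodic $h$, the chain rule gives
$$
R_h(U,Z)-R_h(A,B)=T_h(Y),
$$
where $T_h$ is the Schur multiplier with symbol $(h(x)-h(y))/(e^{ix}-e^{iy})$ in an eigenbasis of $A$. Hence
$$
\Bigl|\int h''(\eta_{U,Z}-\eta_{A,B})\Bigr|=|\Tr T_h(Y)|\leq\norm{h'}_\infty\norm Y_1\leq Cr\norm{h''}_1.
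$$
Both spectral shift functions have integral $O(r)$, so $\norm{\eta_{U,Z}-\eta_{A,B}}_\infty\leq Cr$.

In case (a) we have $\norm{T_{f_N}(Y)}_1\leq Cr$, since $\sum_n|n\hat f_N(n)|\leq C$. In case (b) we have $\norm{T_{h_N}(Y)}_1\leq Cr$, since $Y$ is a direct sum of $2\times2$ blocks and $\norm{h_N'}_\infty\leq C$. These errors are negligible for large $N$.
\end{proof}

Let $\Phi$ be a finite-valued Young function, and put $\lambda(u)=\max\{1,\Phi(u)/u\}$. By convexity,
\begin{equation}\label{orlicz}
\norm h_1\leq1\text{ and }\norm h_\infty\leq u\quad\Longrightarrow\quad\norm h_{L^\Phi}\leq\lambda(u).
\end{equation}

\begin{theorem}\label{sharp}
Let $\Phi$ be as above.
\begin{itemize}
\item[(a)] If $\liminf_{u\to\infty}\Phi(u)/(u\log\log u)=0$, there are $f\in C^2(\T)$ and a unitary pair with $\eta\in L^\Phi$ such that $R_f(U,Z)\notin\mathcal S^1$.
\item[(b)] If $\liminf_{u\to\infty}\Phi(u)/(u\sqrt{\log u})=0$, there are $f$ with $f''\in L^\Phi$ and a unitary pair with $\eta\in L^\infty$ such that $R_f(U,Z)\notin\mathcal S^1$.
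\end{itemize}
The same holds for bounded self-adjoint operators.
\end{theorem}

\begin{proof}
(a) Choose large $u_i$ with $\lambda(u_i)\leq4^{-i}\log\log u_i$. Put $N_i=\lfloor(\log u_i)/2\pi\rfloor$ and $r_i=2^{-i}/\lambda(u_i)$. Let $(U,Z)$ be the direct sum of the corresponding pairs $(U_i,Z_i)$ from Lemma \ref{examples}(a),(c). Then $Z\in\mathcal S^2$. By \eqref{orlicz}, $\norm{\eta_{U_i,Z_i}}_{L^\Phi}\leq C2^{-i}$, so $\eta\in L^\Phi$. The functional
$$
f\longmapsto\norm{R_f(U,Z)}_1=\sum_i\norm{R_f(U_i,Z_i)}_1
$$
is a sum of continuous seminorms on $C^2(\T)$. Its value at $f_{N_i}$ is at least $c2^i$, and these functions are bounded in $C^2(\T)$. By the Banach--Steinhaus theorem, it is infinite at some $f$.

(b) Choose large $u_i$ with $\lambda(u_i)\leq4^{-i}\sqrt{\log u_i}$, and use Lemma \ref{examples}(b),(c) with $N_i=\lfloor\log u_i\rfloor$ and $r_i=2^{-i}$. The direct sum has bounded $\eta$. By \eqref{orlicz}, the functions $h_{N_i}/\lambda(u_i)$ are bounded in the Banach space $\{f:f''\in L^\Phi\}$. Their remainders have trace norm at least $c2^i$, and we conclude as in (a).

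In the self-adjoint case, use the pairs $(A,B)$ of the lemma instead.
\end{proof}

\section{Functions of noncommutative martingales}

In this section $\tau(1)=1$, and $(\mathcal N_n)_{n\geq0}$ is an increasing sequence of von Neumann subalgebras of $\mathcal N$, with trace preserving conditional expectations $\mathcal E_n$. For a sequence $x=(x_n)$ with $x_n\in\mathcal N_n$, put
$$
\Var(x)=\sum_{n\geq0}\norm{\mathcal E_nx_{n+1}-x_n}_1.
$$
We call $x$ a \emph{quasimartingale} if $\Var(x)<\infty$. Equivalently, $x$ is the sum of a martingale and an adapted sequence of finite variation in $L^1(\tau)$. Boundedness will always refer to the operator norm.

\begin{theorem}\label{ito}
Let $f$ be a function on $[-1,1]$ with $f''\in L\sqrt{\log L}$, and let $x$ be a quasimartingale of self-adjoint contractions. Then
$$
\sum_n\norm{R_f(x_n,x_{n+1}-x_n)}_1\leq C\norm{f''}_{L\sqrt{\log L}}\,(1+\Var(x)),
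$$
and $f(x)=(f(x_n))$ is a quasimartingale.
\end{theorem}

\begin{proof}
Take $g$ as in \eqref{domfinite}, with $g(0)=g'(0)=0$. Then $|g|$ and $|g'|$ are at most $C\norm{f''}_{L\sqrt{\log L}}$ on $[-1,1]$. With $d_n=x_{n+1}-x_n$, we have
$$
\tau(R_g(x_n,d_n))=\tau(g(x_{n+1}))-\tau(g(x_n))-\tau(g'(x_n)\mathcal E_nd_n).
$$
Summing over $n$ gives the estimate. Since $\mathcal E_n$ commutes with $Df(x_n)$,
$$
\mathcal E_nf(x_{n+1})-f(x_n)=Df(x_n)\mathcal E_nd_n+\mathcal E_nR_f(x_n,d_n).
$$
So Lemma \ref{first} yields the second assertion.
\end{proof}

The estimate does not depend on the number of steps, and therefore passes to continuous time. Let $(X_t)_{0\leq t\leq1}$ be an adapted family of self-adjoint contractions. Assume that $\Var$ is bounded over its restrictions to finite partitions of $[0,1]$. For a partition $\pi=(t_i)$ of $[0,t]$, put
$$
Q_\pi(f)=\sum_iR_f(X_{t_i},X_{t_{i+1}}-X_{t_i}).
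$$

\begin{corollary}
Suppose that for all $t$ and all polynomials $f$, the sums $Q_\pi(f)$ converge in $L^1(\tau)$ as the mesh tends to zero. Then they converge for all $f$ with $f''\in L\sqrt{\log L}$. The limit $Q_t(f)$ has finite variation in $L^1(\tau)$, and It\^o's formula
$$
f(X_t)=f(X_0)+\int_0^tDf(X_s)\,dX_s+Q_t(f)
$$
holds, the integral being the $L^1$-limit of its left Riemann sums.
\end{corollary}

\begin{proof}
By Theorem \ref{ito}, the maps $f''\mapsto Q_\pi(f)$ are uniformly bounded on $L\sqrt{\log L}$, where polynomials are dense. This gives the convergence, and the same estimate bounds the variation of the limit. The Riemann sum is exactly $f(X_t)-f(X_0)-Q_\pi(f)$.
\end{proof}

The hypothesis says that It\^o's formula holds for polynomials. By \cite{JKN}, this is so for the $L^\infty$-decomposable processes introduced there.

We finally turn to the converse of the domination principle. For Hermitian matrices with $\norm{A\pm B}\leq1$, put $\zeta_{A,B}=\eta_{A,B}+\eta_{A,-B}$. By \eqref{etamatrix},
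$$
\zeta_{A,B}(s)=\Tr\Delta_B^2(\cdot-s)_+(A).
$$
This function is continuous, nonnegative and supported in $[-1,1]$, and its integral is $\norm B_2^2$.

\begin{lemma}\label{recycle}
Let $A,B$ be as above, with $B\neq0$. There is an eventually constant self-adjoint martingale $x$, bounded by $2$, such that for all continuous $f$,
$$
\Var(f(x))\geq\frac{\norm{\Delta_B^2f(A)}_1}{8\norm{\zeta_{A,B}}_\infty}.
$$
\end{lemma}

\begin{proof}
Let $n$ be the size of the matrices and let $\zeta=\zeta_{A,B}$. Let $\nu$ and $\nu'$ be the normalized eigenvalue distributions of $A$ and of $(A+B)\oplus(A-B)$. Let $\beta$ be the probability measure on $\{-2,2\}$ with the same mean as $\nu$. Writing $u_\mu(s)=\int(y-s)_+d\mu(y)$, we have
$$
u_{\nu'}-u_\nu=\frac\zeta{2n},\qquad u_\beta-u_\nu\geq\frac14\one_{[-1,1]}.
$$
The inequality holds because, for $|s|\leq2$, its left-hand side is the $\nu$-average of $\frac14(2+\min\{y,s\})(2-\max\{y,s\})$.

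Choose an integer $m$ so large that $\alpha=n/(4m\norm\zeta_\infty)\leq\frac12$. For $0\leq k\leq m$, define the probability measures
$$
\mu_k=\Bigl(1-\frac k{2m}\Bigr)\nu+\frac k{2m}\beta,\qquad\mu_k'=\mu_k+\alpha(\nu'-\nu).
$$
They all have the same mean, and $u_{\mu_k'}\leq u_{\mu_{k+1}}$ for $k<m$. In other words $\mu_{k+1}$ dominates $\mu'_k$ in the convex order. By Strassen's theorem \cite{St}, there are probability measures $p_{k,y}$ with mean $y$ such that $\mu_{k+1}=\int p_{k,y}\,d\mu_k'(y)$.

Let $\mathcal R$ be the hyperfinite $\mathrm{II}_1$ factor and let $\mathcal N_i=\mathcal R^{\bar\otimes(i+1)}$. Start from $x_0\in\mathcal N_0$ with distribution $\mu_0$. Suppose that $x_{2k}\in\mathcal N_{2k}$ has distribution $\mu_k$, where $k<m$. Since $\alpha\nu\leq\mu_k$ and $\mathcal N_{2k}$ is a $\mathrm{II}_1$ factor, there is a $*$-homomorphism $\iota\colon M_n\to\mathcal N_{2k}$ with $\tau\circ\iota=\frac\alpha n\Tr$ and $x_{2k}\iota(1)=\iota(A)$. Take a self-adjoint unitary $\epsilon\in\mathcal R$ of trace zero and put
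$$
x_{2k+1}=x_{2k}\otimes1+\iota(B)\otimes\epsilon.
$$
This is a martingale step, $x_{2k+1}$ has distribution $\mu_k'$, and
$$
\norm{\mathcal E_{2k}f(x_{2k+1})-f(x_{2k})}_1=\frac\alpha{2n}\norm{\Delta_B^2f(A)}_1=\frac{\norm{\Delta_B^2f(A)}_1}{8m\norm\zeta_\infty}.
$$
Next write $x_{2k+1}=\sum_yyP_y$, and put $x_{2k+2}=\sum_yP_y\otimes z_y$, where $z_y\in\mathcal R$ has distribution $p_{k,y}$. This is again a martingale step, and $x_{2k+2}$ has distribution $\mu_{k+1}$. We stop at $x_{2m}$ and sum over $k$.
\end{proof}

\begin{theorem}\label{char}
For a continuous function $f$ on $\R$, the following are equivalent.
\begin{itemize}
\item[(i)] For every filtration as above and every bounded self-adjoint martingale $x$, the sequence $f(x)$ is a quasimartingale.
\item[(ii)] For every compact interval $J$ there is a convex function $g$ on $\R$ such that
$$
\norm{\Delta_B^2f(A)}_1\leq\Tr\Delta_B^2g(A)
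$$
for all Hermitian matrices with $\sigma(A\pm B)\subset J$.
\end{itemize}
These conditions hold if $f''$ is locally in $L\sqrt{\log L}$, and in particular if $f\in C^2$. They fail for $f(x)=|x|$. For each $\Phi$ as in Theorem {\rm\ref{sharp}(b)}, they fail for some $f$ with $f''$ locally in $L^\Phi$.
\end{theorem}

\begin{proof}
We use the following observation. Given martingales $x^{(i)}$ bounded by $2$, form their direct sum $x$, giving weight $2^{-i}$ to the $i$th trace. Then
\begin{equation}\label{sum}
\Var(f(x))=\sum_{i\geq1}2^{-i}\Var(f(x^{(i)})).
\end{equation}

Assume (i). By an affine change of variable we may take $J=[-1,1]$. By \eqref{sum}, $\Var(f(x))$ is bounded over all martingales bounded by $2$. So Lemma \ref{recycle} gives a constant $C_f$ with $\norm{\Delta_B^2f(A)}_1\leq C_f\norm{\zeta_{A,B}}_\infty$. Applying this to direct sums, we get
$$
\sum_ic_i\norm{\Delta^2_{B_i}f(A_i)}_1\leq C_f\Bigl\Vert\sum_ic_i\zeta_{A_i,B_i}\Bigr\Vert_\infty
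$$
for finitely many integers $c_i\geq0$, and hence for real $c_i\geq0$. The functions $\sum c_i\zeta_{A_i,B_i}$ for which the left-hand side equals $1$ form a convex subset of the real space $C[-1,1]$. If it is empty, take $g=0$. Otherwise we separate it from the open convex set $\{u:\max u<1/C_f\}$, which it does not meet. This gives a probability measure $\mu$ on $[-1,1]$ with
$$
\norm{\Delta_B^2f(A)}_1\leq C_f\int\zeta_{A,B}\,d\mu
$$
for all pairs. Thus (ii) holds with $g(x)=C_f\int(x-s)_+d\mu(s)$.

Assume (ii), and let $x$ be a martingale bounded by $R$. Take $g$ for $J=[-R-2,R+2]$, and add the square function to it, so that $g_\varepsilon''>0$. The inequality in (ii) holds for $f_\varepsilon$ and $g_\varepsilon$ on $[-R-1,R+1]$. Replacing $B$ by $sB$ and letting $s\to0$, we obtain \eqref{inf} for $f_\varepsilon,g_\varepsilon$ and all matrices with $\norm A\leq R$.

Let $t\in[-R,R]$ and let $\Lambda\subset[-R,R]\setminus\{t\}$ be finite. Take $A$ diagonal with simple eigenvalues $\Lambda\cup\{t\}$, and $B=\sum_{y\in\Lambda}(\xi_ye_{yt}+\bar\xi_ye_{ty})$. Put $K=2f_\varepsilon^{[2]}(\cdot,t,\cdot)$ and $\omega=\av{g_\varepsilon''}_{[t,\,\cdot\,]}$. Compressing to $\Lambda\times\Lambda$ and using \eqref{hessian}, we find
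$$
\bigl\Vert[\xi_yK(y,z)\bar\xi_z]\bigr\Vert_1\leq2\sum_y\omega(y)|\xi_y|^2.
$$
Splitting an arbitrary matrix into real and imaginary parts, we see that the kernel $K(y,z)/\sqrt{\omega(y)\omega(z)}$ has Schur norm at most $4$. Hence $4g_\varepsilon''$ controls $f_\varepsilon$ on $[-R,R]$. Proposition \ref{operator} and the telescoping argument of Theorem \ref{ito} give $\Var(f_\varepsilon(x))\leq8\sup_J|g|$. Letting $\varepsilon\to0$ proves (i).

The sufficiency of $L\sqrt{\log L}$ is Theorem \ref{ito}, after scaling. Lemmas \ref{examples}(b) and \ref{recycle} provide martingales $x^{[N]}$, bounded by $2$, for which both $\Var(|x^{[N]}|)$ and $\Var(h_N(x^{[N]}))$ are at least $c\sqrt N$. By \eqref{sum}, the absolute value fails (i).

Finally, choose $u_i$ and $N_i$ as in the proof of Theorem \ref{sharp}(b), and let $x$ be the direct sum of the $x^{[N_i]}$. Then $f\mapsto\Var(f(x))$ is a sum of continuous seminorms on $\{f:f''\in L^\Phi[-2,2]\}$. It is unbounded on the bounded sequence $h_{N_i}/\lambda(u_i)$. By the Banach--Steinhaus theorem, it is infinite at some $f$.
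\end{proof}

\end{document}
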